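\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\bb}{\mathbb}
\newcommand{\otp}{\mathrm{otp}}
\newcommand{\nacc}{\mathrm{nacc}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\Refl}{\mathrm{Refl}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\res}{\mathbin{\upharpoonright}}

\begin{document}
\title{Guessing squares, stationary reflection, and ascent paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give simpler proofs of Lambie-Hanson's theorems on square principles, stationary reflection, and ascent paths. We first obtain his three models, in which a guessing square of Brodsky and Rinot holds with GCH and stationary reflection, from a single forcing construction. We then show that, under $\square_\mu$, the truncations of Todorcevic's function $\rho_1$ form a special $\mu^+$-tree with a $\cf(\mu)$-ascent path. Neither argument passes through the indexed square principle on which the original proofs rest.
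\end{abstract}
\maketitle

\section{Introduction}

In \cite{lh}, Lambie-Hanson answered a question of Rinot about square sequences and a question of L\"ucke about special trees. This paper simplifies both solutions. We first fix the terminology.

For a set of ordinals $A$, let $\acc(A)$ be the set of non-zero $\alpha\in A$ with $\sup(A\cap\alpha)=\alpha$, and let $\nacc(A)=A\setminus\acc(A)$. A sequence $\langle\mathcal C_\beta\mid\beta<\kappa\rangle$ is \emph{coherent} if each $\mathcal C_\beta$ is a non-empty set of clubs in $\beta$, and $C\cap\alpha\in\mathcal C_\alpha$ whenever $C\in\mathcal C_\beta$ and $\alpha\in\acc(C)$. We always take $\mathcal C_{\beta+1}=\{\{\beta\}\}$, so only limit ordinals need attention. The sequence has \emph{width} $\lambda$ if $|\mathcal C_\beta|\le\lambda$ for all $\beta$. The principle $\square_{\mu,\lambda}$ asserts that there is a coherent sequence of length $\mu^+$ and width $\lambda$ whose clubs have order type at most $\mu$, and $\square_\mu$ is $\square_{\mu,1}$.

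A set $S\subseteq\kappa$ \emph{reflects} if $S\cap\beta$ is stationary in $\beta$ for some $\beta<\kappa$ of uncountable cofinality, and $\Refl(S)$ says that all stationary subsets of $S$ reflect. We write $S^\kappa_\nu$ for $\{\beta<\kappa\mid\cf(\beta)=\nu\}$ and $\NS^+_\kappa$ for the family of stationary subsets of $\kappa$. Regular cardinals are infinite. A poset is $\theta$-closed ($\theta$-directed closed) if its decreasing sequences (directed subsets) of size less than $\theta$ have lower bounds.

\subsection{Guessing squares}

The following principles were designed for the construction of Souslin trees.

\begin{definition}[Brodsky--Rinot, \cite{br}]
Let $\kappa$ be regular and uncountable, and let $\mathcal S\subseteq\NS^+_\kappa$.
\begin{enumerate}
\item $\boxtimes^-_\theta(\mathcal S,\lambda)$ asserts that there is a coherent sequence of length $\kappa$ and width $\lambda$, with clubs of order type at most $\theta$, such that, for every cofinal $A\subseteq\kappa$ and every $S\in\mathcal S$, some $\beta\in S$ satisfies $\sup(\nacc(C)\cap A)=\beta$ for all $C\in\mathcal C_\beta$. We write $\boxtimes^-(\mathcal S)$ for $\boxtimes^-_\kappa(\mathcal S,1)$.
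\item $\boxtimes(\kappa)$ asserts that there is a coherent sequence $\langle\{C_\beta\}\mid\beta<\kappa\rangle$ such that, for any cofinal sets $A_i\subseteq\kappa$ ($i<\kappa$), there is a limit $\beta>0$ with the following property. For each $i<\beta$ and cofinally many $\alpha<\beta$, the $\omega$ elements of $C_\beta$ that follow $\min(C_\beta\setminus\alpha)$ all lie in $A_i$.
\end{enumerate}
\end{definition}

Rinot asked whether these principles are compatible with GCH and stationary reflection. The answer has two halves.

\begin{theorem}[Lambie-Hanson, \cite{lh}]\label{con}
Relative to large cardinals, each of the following is consistent with $\GCH$:
\begin{enumerate}
\item $\boxtimes^-(\NS^+_{\aleph_{\omega+1}})+\boxtimes^-_{\aleph_\omega}(\{S^{\aleph_{\omega+1}}_{\aleph_n}\mid n<\omega\},\omega)+\Refl(\aleph_{\omega+1})$;
\item $\boxtimes^-(\NS^+_{\aleph_2})+\Refl(S^{\aleph_2}_{\aleph_0})$;
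\item $\diamondsuit(\kappa)+\boxtimes^-(\NS^+_\kappa)+\Refl(\kappa)$ for the least inaccessible cardinal $\kappa$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Lambie-Hanson, \cite{lh}]\label{incon}
$\boxtimes(\kappa)$ implies the failure of $\Refl(S^\kappa_\omega)$.
\end{theorem}

We prove Theorem \ref{con} from the hypotheses used in \cite{lh}: infinitely many supercompact cardinals for (1), a weakly compact cardinal for (2), and an inaccessible limit of supercompact cardinals for (3). The overall strategy is also the same. One adds square sequences and then destroys the stationary sets that would not survive threading them. This method is due to Cummings, Foreman, and Magidor \cite{cfm}, and is used by Hayut and Lambie-Hanson in \cite{hlh}. Rinot \cite{rinot} derives $\boxtimes^-(\{\kappa\})$ from GCH and $\square(\kappa)$ for successors $\kappa\ge\aleph_2$, but that result does not give guessing on every stationary set.

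The simplification lies in the forcing. The proof in \cite{lh} starts from the product of the posets adding a $\square(\kappa)$-sequence and an indexed square sequence. It draws on earlier results about their strategic closure, their threading posets, and the projections between the latter, as well as on approachability. We add instead $\omega+1$ coherent columns whose clubs are unrelated to one another. Our projections then merely forget coordinates, and one explicit extension makes all the columns guess at once. All three clauses come from the same poset, and we quote only textbook facts about forcing and elementary embeddings.

\subsection{Ascent paths in trees}

A \emph{$\mu^+$-tree} is a tree of height $\mu^+$ whose levels $T_\alpha$ have size at most $\mu$. It is \emph{special} if it is a union of $\mu$ antichains.

\begin{definition}[Laver]
A \emph{$\lambda$-ascent path} through a tree $T$ of height $\kappa$ is a sequence of functions $b_\alpha:\lambda\to T_\alpha$ ($\alpha<\kappa$) such that, whenever $\alpha<\beta<\kappa$, we have $b_\alpha(i)<_Tb_\beta(i)$ for all sufficiently large $i<\lambda$.
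\end{definition}

Shelah \cite{ss} showed that a special $\mu^+$-tree has no $\lambda$-ascent path for any regular $\lambda<\mu$ other than $\cf(\mu)$. Clause (1) below shows that the exception is needed, which answers L\"ucke's question.

\begin{theorem}\label{asc}\leavevmode
\begin{enumerate}
\item \textup{(Lambie-Hanson, \cite{lh})} If $\mu$ is singular and $\square_\mu$ holds, then some special $\mu^+$-tree has a $\cf(\mu)$-ascent path.
\item \textup{(Shani, \cite{shani})} Relative to infinitely many supercompact cardinals, it is consistent that $\square_{\mu,2}$ holds for a singular $\mu$, while every tree of height $\mu^+$ with a $\lambda$-ascent path, for a regular $\lambda<\mu$, has a cofinal branch.
\end{enumerate}
\end{theorem}

The proof of (1) in \cite{lh} first builds an indexed square sequence, by a recursion with several cases, and then develops walks along indexed squares. Lambie-Hanson and L\"ucke \cite{lhl} take the same route from $\square(\kappa)$ to Aronszajn trees with ascent paths. We need neither step. Our tree is defined directly from the $\square_\mu$-sequence, and the ascent path consists of the functions $\max(\nu,\rho_1(\cdot,\alpha))$. This proof opens Section \ref{trees} and is independent of the other sections. We also prove (2) directly, without the covering properties used in \cite{lh}.

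\section{Forcing preliminaries}\label{prelim}

We first prepare the ground models. The arguments for this are standard and go back to Magidor \cite{magidor}.

Start with a model of GCH. By recursion on $i<\zeta$, let $\sigma_i=\sup(\{\omega\}\cup\{\delta_{i'}\mid i'<i\})$, let $\lambda_i=\sigma_i^+$, and let $\delta_i$ be the least supercompact cardinal above $\sigma_i$. Let $V$ be the extension by the iteration of the collapses $\Coll(\lambda_i,{<}\delta_i)$, $i<\zeta$, with inverse limits unless stated otherwise. The length $\zeta$, a cardinal $\kappa$, and cardinals $\theta_n$ ($n<\omega$) depend on the clause of Theorem \ref{con} being proved.
\begin{enumerate}
\item $\zeta=\omega$, $\kappa=(\sup_n\delta_n)^+$, and $\theta_n=\delta_n$.
\item $\zeta=1$ and $\kappa=\theta_n=\delta_0$.
\item $\zeta=\kappa=\theta_n$ is the least inaccessible limit of supercompact cardinals, and a direct limit is taken at stage $\kappa$.
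\end{enumerate}
In every case, put $\theta_\omega=\kappa$.

The part of the iteration before stage $i$ has size less than $\delta_i$, and the part after it is $\delta_i^+$-directed closed. By the usual factoring arguments, $V$ satisfies GCH, its infinite cardinals below $\sup_i\delta_i$ are the $\sigma_i$ and the $\lambda_i$, and $\kappa$ is respectively $\aleph_{\omega+1}$, $\aleph_2$, or the least inaccessible. (In case (3), $\sigma_i$ is singular for all non-zero limit $i<\kappa$.)

\begin{lemma}\label{embedding}
Let $i<\zeta$, and let $V'$ be an extension of $V$ by a $\delta_i$-directed closed poset. Some $\lambda_i$-closed poset $\bb R\in V'$ adds an elementary embedding $j:V'\to M$ with critical point $\delta_i$ such that $\sup j[\theta]<j(\theta)$ for every $\theta\le\kappa$ with $\cf^{V'}(\theta)\ge\delta_i$.
\end{lemma}

\begin{proof}
Write $\lambda=\lambda_i$ and $\delta=\delta_i$. Then $V'=V_1[g*h]$, where $\delta$ is supercompact in $V_1$, $g$ is generic for $\Coll(\lambda,{<}\delta)$, and $h$ is generic for a $\delta$-directed closed poset $\bb U$. Let $j:V_1\to N$ witness $\chi$-supercompactness, for some $\chi$ much larger than $\kappa$ and $|\bb U|$. We use the absorption theorem \cite[\S14]{cummings}: if $\bb U$ is $\lambda$-closed and $\delta'>\delta,|\bb U|$ is inaccessible, then $\Coll(\lambda,[\delta,\delta'))$ is equivalent to $\bb U\times\Coll(\lambda,[\delta,\delta'))$.

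Thus forcing over $V'$ with $\Coll(\lambda,[\delta,j(\delta)))$ lifts $j$ to $V_1[g]$, with $h$ in the target model. There $j[h]$ is a directed set of size less than $j(\delta)$. Forcing with $j(\bb U)$ below a lower bound for it lifts $j$ to $V'$. Both posets are $\lambda$-closed, since the target models are closed under sequences of length less than $\lambda$. Finally, $j[\theta]\in M$ has order type $\theta<j(\delta)\le\cf^M(j(\theta))$.
\end{proof}

\begin{lemma}\label{reflection}
Let $\nu<\kappa$ be regular, with $\nu=\omega$ in case \textup{(2)}, and let $n<\omega$ be sufficiently large. Suppose that $V'$ is an extension of $V$ by a $\theta_n$-directed closed poset and $\cf^{V'}(\kappa)=\theta_n$. Then, in $V'$, every stationary subset of $S^\kappa_\nu$ reflects.
\end{lemma}

\begin{proof}
Choose $i$ with $\nu<\lambda_i$, taking $i=n$ in case (1). Work in $V'$ and write $\theta=\theta_n$. Then $\theta\ge\delta_i$, and $|\alpha|^{<\lambda_i}<\theta$ for all $\alpha<\theta$. By passing to a club in $\kappa$ of order type $\theta$, it suffices to consider a stationary $S\subseteq S^\theta_\nu$. Let $\bb R$ and $j$ be as in Lemma \ref{embedding}.

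We check that $\bb R$ keeps $S$ stationary. Given $r\in\bb R$ and a name $\dot E$ for a club in $\theta$, take $N\prec(H(\chi),\in,\lhd)$ containing these objects, with $\lhd$ a well-order and $N\cap\theta=\beta\in S$. Let $\langle\beta_\tau\mid\tau<\nu\rangle$ increase to $\beta$. By the cardinal arithmetic, its proper initial segments belong to $N$. Let $r_\tau$ be the $\lhd$-least condition that extends $r$ and all earlier $r_{\tau'}$ and decides $\min(\dot E\setminus\beta_\tau)$. Then $r_\tau\in N$, so the decided value is below $\beta$. A lower bound for the $r_\tau$ forces $\beta\in\dot E$.

In the extension by $\bb R$, $\cf(\theta)>\omega$, and $\alpha\mapsto\sup j[\alpha]$ is a continuous, increasing map that agrees with $j$ on $S$. Hence $j(S)$ reflects at $\sup j[\theta]<j(\theta)$, and $S$ reflects by elementarity.
\end{proof}

\begin{remark}\label{wc}
We apply Lemma \ref{reflection} only to posets of size $\kappa$, so in case (2) it is enough that $\kappa$ be weakly compact. Run the same proof with an embedding $j:N_0\to N$ with critical point $\kappa$, where $N_0$ and $N$ are transitive models of size $\kappa$ closed under ${<}\kappa$-sequences, $N_0$ contains names for $\bb U$ and $S$, and $N_0,j\in N$. Such embeddings exist by \cite{hauser}.
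\end{remark}

We now define, in $V$, the poset that adds the square sequences. We count $0$ as a limit ordinal, with $\emptyset$ as its club.

\begin{definition}
A condition $s\in\bb S$ consists of a limit ordinal $\gamma^s<\kappa$ and, for each limit $\beta\le\gamma^s$, a set $Z_\beta\subseteq\beta$, a number $n(\beta)<\omega$, and clubs $C_{\beta,k}$ in $\beta$ for $n(\beta)\le k\le\omega$. We require that $n(0)=0$ and:
\begin{enumerate}
\item $\otp(C_{\beta,k})<\theta_k$;
\item if $\alpha\in\acc(C_{\beta,k})$, then $n(\alpha)\le k$ and $C_{\alpha,k}=C_{\beta,k}\cap\alpha$.
\end{enumerate}
The order is end-extension. For fixed $k$, the sets $C_{\beta,k}$ form \emph{column $k$} of $s$.
\end{definition}

Column $\omega$ will give the sequence of width $1$, the other columns will give the sequence of width $\omega$, and the sets $Z_\beta$ will witness $\diamondsuit(\kappa)$.

Suppose that $t_k$ belongs to column $k$ of $s$ for $n\le k\le\omega$, and that $\sup(t_k)\le\varepsilon\le\gamma^s$ for all these $k$. We can extend $s$ to $\beta=\gamma^s+\omega$ by choosing any $Z_\beta$ and setting
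\begin{equation}\tag{$*$}\label{step}
n(\beta)=n,\qquad C_{\beta,k}=t_k\cup\{\sup(t_k),\varepsilon\}\cup[\gamma^s,\beta).
\end{equation}
Then $C_{\beta,k}$ end-extends $t_k$, and $\varepsilon\in\nacc(C_{\beta,k})$ if $\varepsilon>\sup(t_k)$.

\section{Guessing squares with stationary reflection}

This section contains the proof of Theorem \ref{con}. We work in $V$ and treat the three cases together. By recursion on $\eta$, we define posets $\bb P_\eta$ for $\eta\le\kappa^+$, along with auxiliary posets $\bb W_{\eta,n}$ and $\bb P_\eta$-names $\dot S_\eta$ for $\eta<\kappa^+$.

\begin{definition}\leavevmode
\begin{enumerate}
\item $\bb P_\eta$ consists of the pairs $p=(s,c)$ such that $s\in\bb S$, $c$ is a function with $\dom(c)\in[\eta]^{<\kappa}$, and each $c(\xi)$ is a non-empty, closed, bounded subset of $\kappa$ that $(s,c\res\xi)$ forces to be disjoint from $\dot S_\xi$. An extension may enlarge $\dom(c)$, and it end-extends $s$ and each $c(\xi)$.
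\item For $n<\omega$, $\bb W_{\eta,n}$ consists of the triples
\[
w=(p,\langle t_k\mid n\le k\le\omega\rangle,\langle a_k\mid n\le k<\omega\rangle)
\]
such that $p=(s,c)\in\bb P_\eta$, $t_k$ is in column $k$ of $s$, and $a_k\in[\eta]^{<\theta_k}$. An extension extends $p$, end-extends each $t_k$, and enlarges each $a_k$. We write $\gamma^w$ for $\gamma^s$.
\end{enumerate}
\end{definition}

One can always extend $p$ while keeping any of the $t_k$ and $a_k$ fixed. Therefore the maps $\bb W_{\eta,n}\to\bb W_{\eta,n+1}\to\bb P_\eta$ that forget coordinates are projections, and we use them to translate names. For the same reason, if $w$ forces $\alpha\notin\dot X$ for a $\bb P_\eta$-name $\dot X$, then so does its first coordinate.

Call a $\bb P_\eta$-name for a subset of $\kappa$ \emph{fragile} if every $\bb W_{\eta,n}$ forces it to be disjoint from some club in $\kappa$. By the projections, it is enough to check this for large $n$. For $\eta<\kappa^+$, the posets above have size at most $\kappa$. We can therefore choose $\bb P_\xi$-names $\dot X_\xi$ during the recursion so that, for each $\eta<\kappa^+$, every nice $\bb P_\eta$-name for a subset of $\kappa$ is $\dot X_\xi$ for some $\xi\ge\eta$. Let $\dot S_\xi=\dot X_\xi$ if this $\bb P_\xi$-name is fragile, and let $\dot S_\xi=\check\emptyset$ otherwise. For each $k<\omega$, fix a $\bb W_{\xi,k}$-name $\dot E_{\xi,k}$ for a club disjoint from $\dot S_\xi$. This completes the recursion.

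For $w\in\bb W_{\eta,n}$ and $\xi\le\eta$, let $w\res\xi$ be the result of restricting $c$ and each $a_k$ to $\xi$. If $v\le w\res\xi$ in $\bb W_{\xi,n}$, let $v\oplus w$ be the result of adding $c^w\res[\xi,\eta)$ and the sets $a^w_k\setminus\xi$ to $v$. This is a common extension of $v$ and $w$.

\begin{definition}
A condition $w\in\bb W_{\eta,n}$ is \emph{good} if:
\begin{enumerate}
\item[(a)] $n(\gamma^w)\le n$, and $t_k=C_{\gamma^w,k}$ for $n\le k\le\omega$;
\item[(b)] $\dom(c)\subseteq\bigcup_ka_k$;
\item[(c)] $w\res\xi\Vdash\max(c(\xi))\in\dot E_{\xi,k}$ whenever $\xi\in a_k\cap\dom(c)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{closed}
Every directed set $F$ of fewer than $\theta_n$ good conditions in $\bb W_{\eta,n}$ has a good lower bound.
\end{lemma}

\begin{proof}
Define $w^*$ as follows. Take the unions of the $t_k$ and of the $a_k$ over $F$, and let $c(\xi)$ be the union of the $c^w(\xi)$ together with its supremum. Let $\gamma=\sup_{w\in F}\gamma^w$. If this supremum is attained, let $s$ be the longest $s^w$. Otherwise, extend the union of the $s^w$ by setting $n(\gamma)=n$ and $C_{\gamma,k}=t_k$, with $Z_\gamma\subseteq\gamma$ arbitrary. The bounds on sizes and order types persist because each $\theta_k$ is regular and $|F|<\theta_n\le\theta_k$. Clauses (a) and (b) are clear.

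We check by induction on $\xi\le\eta$ that $w^*\res\xi$ is a condition satisfying (c). Only the step from $\xi\in\dom(c)$ to $\xi+1$ needs an argument. Suppose $\xi\in a_k$. By directedness, $\max(c(\xi))$ is the supremum of the ordinals $\max(c^w(\xi))$ for those $w\in F$ with $\xi\in a_k^w\cap\dom(c^w)$. The condition $w^*\res\xi$ forces these ordinals, and hence their supremum, into $\dot E_{\xi,k}$. By (b) there is at least one such $k$, so $(s,c\res\xi)$ forces $\max(c(\xi))\notin\dot S_\xi$. Every other point of $c(\xi)$ is kept out of $\dot S_\xi$ by a member of $F$.
\end{proof}

\begin{lemma}\label{dense}
The good conditions are dense in $\bb W_{\eta,n}$.
\end{lemma}

\begin{proof}
We use induction on $\eta$, for all $n$ at once. Fix $w\in\bb W_{\eta,n}$. If $\eta=0$, apply \eqref{step} with $\varepsilon=\gamma^w$, and replace each $t_k$ by $C_{\beta,k}$. If $\dom(c^w)\subseteq\xi$ for some $\xi<\eta$, take $v\oplus w$ for any good $v\le w\res\xi$. Three cases remain.

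\textbf{Case 1: $\eta=\xi+1$ and $\xi\in\dom(c^w)$.} By the induction hypothesis and Lemma \ref{closed}, $\bb W_{\xi,n}$ forces $\cf(\kappa)>\omega$. So some good $v\le w\res\xi$ forces an ordinal $\alpha>\max(c^w(\xi))$ into $\bigcap_{n\le k<\omega}\dot E_{\xi,k}$. In $v\oplus w$, add $\alpha$ to $c(\xi)$ and add $\xi$ to $a_n$.

\textbf{Case 2: $\eta$ is a limit and $\nu=\cf(\eta)<\theta_n$.} Let $\langle\xi_\tau\mid\tau\le\nu\rangle$ be increasing and continuous, with $\xi_\nu=\eta$. Choose a decreasing sequence of good conditions $v_\tau\in\bb W_{\xi_\tau,n}$ with $v_\tau\le w\res\xi_\tau$. The induction hypothesis provides $v_0$ and $v_{\tau+1}\le v_\tau\oplus(w\res\xi_{\tau+1})$, and Lemma \ref{closed} handles limit steps. Then $v_\nu$ is as required.

\textbf{Case 3: $\theta_n\le\cf(\eta)<\kappa$.} Case 2 applies once $n$ is large enough, so by downward induction on $n$ we may assume the lemma for $\bb W_{\eta,n+1}$. Extend $w$, without changing $t_n$ or $a_n$, to a condition $w'$ whose image in $\bb W_{\eta,n+1}$ is good. Since $|a_n|<\cf(\eta)$, we have $a_n\subseteq\xi$ for some $\xi<\eta$. Take a good $v\le w'\res\xi$ in $\bb W_{\xi,n}$. Then $v\oplus w'$ is good. It inherits (a) from $v$, as well as (b) and (c) at coordinates below $\xi$. The remaining coordinates lie outside its set $a_n$, so there it inherits (b) and (c) from $w'$.
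\end{proof}

\begin{remark}
At the step corresponding to Case 3, the May 2016 version of \cite[Lemma 3.5]{lh} arranges $\dot E_{\xi,i}\subseteq\dot E_{\xi,j}$ for $i<j$ and then passes from membership in the larger club to membership in the smaller one. We do not see how to justify this. The sets $a_k$ make any comparison of these clubs unnecessary.
\end{remark}

Let $\bb P=\bb P_{\kappa^+}$. Two conditions are compatible if they have the same $s$ and their functions $c$ agree on their common domain. So $\bb P$ is $\kappa^+$-c.c.\ by the $\Delta$-system lemma, and every $\kappa$-sequence of ordinals that it adds is added by one of its complete subposets $\bb P_\eta$, $\eta<\kappa^+$. By Lemmas \ref{closed} and \ref{dense}, $\bb P_\eta$ adds no sequences of length less than $\theta_n$, for any $n$. Hence $\bb P$ adds no sequences of length less than $\kappa$; in case (1) this uses that $\aleph_\omega$ is singular. Since $|\bb P|=\kappa^+$, it follows that $\bb P$ preserves cofinalities and GCH.

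The poset $\bb S$ is atomless, so its generic sequence is new and must have length $\kappa$. Thus $\gamma^s$ can be made arbitrarily large. So can $\max(c(\xi))$, since the complement of $\dot S_\xi$ is forced to be unbounded. Therefore $\bb P$ makes every $\dot S_\xi$ non-stationary.

Both guessing principles come from the next observation.

\begin{lemma}\label{guess}
Let $\dot A$ be a $\bb P_\eta$-name for a cofinal subset of $\kappa$, and let $w\in\bb W_{\eta,n}$. There are $w'\le w$ and $\varepsilon>\gamma^w$ such that $p^{w'}\Vdash\varepsilon\in\dot A$ and $\varepsilon\in\nacc(t_k^{w'})$ for all $n\le k\le\omega$.
\end{lemma}

\begin{proof}
Extend $p^w$ alone, so that it forces some $\varepsilon>\gamma^w$ into $\dot A$ and has $\gamma^s\ge\varepsilon$. Apply \eqref{step}, and replace each $t_k$ by $C_{\beta,k}$.
\end{proof}

In particular, the union of the sets $t_n$ in a $\bb W_{\eta,n}$-generic filter is cofinal in $\kappa$. Its order type is at most $\theta_n$, so, by closure, $\bb W_{\eta,n}$ forces $\cf(\kappa)=\theta_n$.

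\begin{proof}[Proof of Theorem \ref{con}]
Let $G$ be $\bb P$-generic over $V$. We show that $V[G]$ is the required model.

\emph{Reflection.} Let $\nu<\kappa$ be regular, with $\nu=\omega$ in case (2), and suppose that $X\subseteq S^\kappa_\nu$ does not reflect in $V[G]$. Since $\bb P$ adds no bounded subsets of $\kappa$, the set $X$ has a name $\dot X_\xi$ that $\bb P_\xi$ forces to be a non-reflecting subset of $S^\kappa_\nu$. Failure to reflect is upward absolute, so $\dot X_\xi$ is fragile by Lemmas \ref{reflection}, \ref{closed}, and \ref{dense}. Hence $X$ is non-stationary, and $\Refl(S^\kappa_\nu)$ holds. In cases (1) and (3), $\kappa$ is not Mahlo, so by Fodor's lemma every stationary set meets some $S^\kappa_\nu$ in a stationary set. This gives $\Refl(\kappa)$.

\emph{The sequence of width $1$.} Let $A\subseteq\kappa$ be cofinal, and let $X$ be the set of limit $\beta<\kappa$ with $\sup(\nacc(C_{\beta,\omega})\cap A)<\beta$. Find $\xi$ and a $\bb P_\xi$-name $\dot A$ for $A$ such that $\dot A$ is forced to be cofinal and $\dot X_\xi$ is forced to be defined from $\dot A$ in this way. In any extension by $\bb W_{\xi,n}$, let $D$ be the union of the sets $t_\omega$ in the generic filter. By Lemma \ref{guess}, $\nacc(D)\cap\dot A$ is cofinal in $\kappa$. Its limit points $\beta<\kappa$ satisfy $C_{\beta,\omega}=D\cap\beta$, so they form a club disjoint from $\dot X_\xi$. Thus $\dot X_\xi$ is fragile, and $X$ is non-stationary in $V[G]$. This proves $\boxtimes^-(\NS^+_\kappa)$.

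\emph{The sequence of width $\omega$, and diamond.} Work in $V$. Fix a regular $\nu<\kappa$, a condition $p\in\bb P$, and nice names $\dot A$, $\dot Z$, and $\dot D$ for a cofinal subset, an arbitrary subset, and a club subset of $\kappa$. Choose $\eta<\kappa^+$ so that $p\in\bb P_\eta$ and these are $\bb P_\eta$-names, and choose $n$ with $\nu<\theta_n$. Starting below $p$, build a decreasing sequence $\langle w_\tau\mid\tau<\nu\rangle$ of good conditions in $\bb W_{\eta,n}$ such that:
\begin{itemize}
\item $w_{\tau+1}$ satisfies the conclusion of Lemma \ref{guess} for $w_\tau$;
\item $p^{w_{\tau+1}}$ decides $\dot Z\cap\gamma^{w_\tau}$ and forces $\dot D$ to meet $(\gamma^{w_\tau},\gamma^{w_{\tau+1}})$.
\end{itemize}
Then $\gamma=\sup_\tau\gamma^{w_\tau}$ has cofinality $\nu$. Take the lower bound constructed in Lemma \ref{closed}, with $Z_\gamma$ the decided value of $\dot Z\cap\gamma$. It has $n(\gamma)=n$, so its first coordinate forces
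\[
\gamma\in\dot D,\qquad Z_\gamma=\dot Z\cap\gamma,\qquad\sup(\nacc(C_{\gamma,k})\cap\dot A)=\gamma\ \text{ for all }k\ge n(\gamma).
\]
By density, $\diamondsuit(\kappa)$ holds in $V[G]$, and in case (1) the sets $\mathcal C_\beta=\{C_{\beta,k}\mid n(\beta)\le k<\omega\}$ witness $\boxtimes^-_{\aleph_\omega}(\{S^\kappa_{\aleph_m}\mid m<\omega\},\omega)$.
\end{proof}

\section{The stronger guessing principle}

The proof of Theorem \ref{incon} in \cite{lh} is already very short. We have no simplification to offer, and we recall the argument for completeness.

\begin{proof}[Proof of Theorem \ref{incon}]
Let $\langle C_\beta\mid\beta<\kappa\rangle$ witness $\boxtimes(\kappa)$. Let $X\subseteq S^\kappa_\omega$ be the set of limit $\delta>0$ such that $\acc(C_\delta)$ is bounded in $\delta$. If $\cf(\beta)>\omega$, then the club $\acc(\acc(C_\beta))$ avoids $X$, so $X$ does not reflect. On the other hand, any club $E\subseteq\kappa$ contains $\omega$ consecutive elements of some $C_\beta$, and their supremum lies in $E\cap X$. So $X$ is stationary.
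\end{proof}

\section{Special trees with ascent paths}\label{trees}

We turn to Theorem \ref{asc}. Let $\mu$ be an uncountable cardinal, and let $\langle C_\beta\mid\beta<\mu^+\rangle$ be a $\square_\mu$-sequence, with $C_{\beta+1}=\{\beta\}$. Define $e_\beta:\beta+1\to\mu$ by recursion, setting $e_\beta(\beta)=0$ and
\[
e_\beta(\xi)=\max\bigl(\otp(C_\beta\cap\xi),\ e_{\min(C_\beta\setminus\xi)}(\xi)\bigr)\qquad(\xi<\beta).
\]
For $\nu<\mu$, let $e^\nu_\beta(\xi)=\max(\nu,e_\beta(\xi))$.

The value $e_\beta(\xi)$ is Todorcevic's maximal weight $\rho_1(\xi,\beta)$, and the next lemma is a variation on its basic theory in \cite{todorcevic}. Clause (2) is the kind of coherence enjoyed by subadditive colorings, whose connection with ascent paths is studied in \cite{lh, lhr}. The point is that it holds for $\rho_1$ itself.

\begin{lemma}\label{rho}
Let $\alpha\le\beta<\mu^+$.
\begin{enumerate}
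\item $|\{\xi\le\beta\mid e_\beta(\xi)\le\nu\}|\le|\nu|+\aleph_0$ for all $\nu<\mu$.
\item $e^\nu_\alpha\subseteq e^\nu_\beta$ for all sufficiently large $\nu<\mu$.
\item $\alpha+1$ splits into finitely many intervals, on each of which $e_\beta$ agrees with some $e^\nu_\gamma$, where $\gamma\le\alpha$ and $\nu<\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\beta$. If $\xi<\beta$ and $e_\beta(\xi)\le\nu$, then $e_\gamma(\xi)\le\nu$ for one of the first $\nu+1$ elements $\gamma$ of $C_\beta$. This gives (1).

For (2) and (3) we may assume $\alpha<\beta$. Let $\delta$ be the largest element of $\acc(C_\beta)\cup\{0\}$ that is at most $\alpha$. Since $C_\beta\cap\delta=C_\delta$, we have $e_\beta=e_\delta$ on $[0,\delta)$. Since $C_\beta\cap[\delta,\alpha]$ is finite, $[\delta,\alpha]$ splits into finitely many intervals on which $\gamma=\min(C_\beta\setminus\xi)$ is constant. On such an interval, $e_\beta=e_\gamma^{\otp(C_\beta\cap\gamma)}$. Altogether, $\alpha+1$ splits into finitely many intervals $I$, on each of which $e_\beta=e^{\nu_I}_{\gamma_I}$ for some $\gamma_I<\beta$ and $\nu_I<\mu$.

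By the induction hypothesis at $\max(\alpha,\gamma_I)$, we have $e^\nu_\beta=e^\nu_{\gamma_I}=e^\nu_\alpha$ on $I$ for all large $\nu$. This gives (2). For (3), use the induction hypothesis to subdivide any $I$ with $\gamma_I>\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asc}(1)]
Order
\[
T=\{e^\nu_\beta\res(\alpha+1)\mid\alpha\le\beta<\mu^+,\ \nu<\mu\}
\]
by inclusion. Level $\alpha$ consists of the nodes with domain $\alpha+1$, and it has size at most $\mu$ by Lemma \ref{rho}(3). If $\langle\nu_i\mid i<\cf(\mu)\rangle$ is increasing and cofinal in $\mu$, then $b_\alpha(i)=e^{\nu_i}_\alpha$ defines a $\cf(\mu)$-ascent path by Lemma \ref{rho}(2). Finally, for $t\in T_\alpha$ let
\[
f(t)=\bigl(t(\alpha),\ \otp\{\xi<\alpha\mid t(\xi)=t(\alpha)\}\bigr).
\]
By Lemma \ref{rho}(1), $f$ maps into $\mu\times\mu$. If $t\subsetneq t'$ and the first coordinates of $f(t)$ and $f(t')$ agree, then the set in the definition of $f(t)$ is a proper initial segment of the one in the definition of $f(t')$, so the second coordinates differ. Hence the fibers of $f$ are antichains, and $T$ is special.
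\end{proof}

For clause (2), suppose that $\langle b_\alpha\mid\alpha<\kappa\rangle$ is a $\lambda$-ascent path through a tree $T$. For $i<\lambda$, write $\alpha<_i\beta$ if $b_\alpha(i')<_Tb_\beta(i')$ for all $i'\in[i,\lambda)$. These are tree orders on $\kappa$ that increase with $i$, and their union is the usual order. A \emph{long chain} is an unbounded subset of $\kappa$ that is a $<_i$-chain for some $i$. A long chain clearly yields a cofinal branch through $T$. We use the following form of the usual mutual genericity argument.

\begin{lemma}\label{descent}
If a poset $\bb Q$ forces that there is a long chain, and $\bb Q\times\bb Q$ forces $\cf(\kappa)>\lambda$, then there is a long chain in the ground model.
\end{lemma}

\begin{proof}
Let $H_0\times H_1$ be generic, and let $B_\ell$ be a long chain in the extension by $H_\ell$. As $\cf(\kappa)>\lambda$, there is $i<\lambda$ such that both are $<_i$-chains and unboundedly many elements of $B_0$ are $<_i$-below an element of $B_1$. Then $B_0$ and $B_1$ have the same $<_i$-downward closure. This long chain lies in both extensions, and hence in the ground model.
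\end{proof}

\begin{proof}[Proof of Theorem \ref{asc}(2)]
As in \cite{lh}, we take $\mu=\aleph_\omega$. Let $V$ and $\kappa=\mu^+$ be as in case (1) of Section \ref{prelim}. We use a version of the standard forcing for $\square_{\mu,2}$ (cf.\ \cite{cfm}). Let $\bb S_2$ consist of the coherent sequences $s=\langle\mathcal C_\beta\mid\beta\le\gamma\rangle$ of width $2$, with $\gamma<\kappa$ a limit and all order types below $\mu$, ordered by end-extension. In the extension, let $\bb T_n$ consist of the clubs of order type less than $\theta_n$ that occur at limit levels of the generic sequence, also ordered by end-extension.

The triples $(s,t_0,t_1)$ with $t_0,t_1$ in the top level $\mathcal C_\gamma$ of $s$ are dense in $\bb S_2*(\dot{\bb T}_n\times\dot{\bb T}_n)$. Indeed, once $t_0$ and $t_1$ occur in $s$, we may set
\[
\mathcal C_{\gamma+\omega}=\{t_\ell\cup\{\sup(t_\ell)\}\cup[\gamma,\gamma+\omega)\mid\ell<2\}.
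\]
Taking unions, as in Lemma \ref{closed}, shows that this dense set is $\theta_n$-directed closed. The same holds for $\bb S_2*\dot{\bb T}_n$. As before, it follows that $\bb S_2$ adds no sequences of length less than $\kappa$ and that its generic sequence has length $\kappa$. So $\square_{\mu,2}$ holds in the extension $V[G]$ by $\bb S_2$, and so does GCH.

In $V[G]$, consider a $\lambda$-ascent path through a tree of height $\kappa$, where $\lambda<\mu$ is regular. Fix $n$ with $\lambda<\lambda_n$, and let $V'$ be any extension of $V[G]$ by $\bb T_n$. Take $\bb R$ and $j$ from Lemma \ref{embedding}, with critical point $\delta_n$, and let $\rho=\sup j[\kappa]<j(\kappa)$. For every $\alpha<\kappa$ there is $i<\lambda$ such that $j(\alpha)$ is below $\rho$ in the order $j(<_i)$. Since $\bb R$ preserves $\cf(\kappa)>\lambda$, a single $i$ works for unboundedly many $\alpha$. By elementarity, these $\alpha$ form a long chain.

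Since $\bb R\times\bb R$ is $\lambda_n$-closed, Lemma \ref{descent} gives a long chain in $V'$. Since $\bb T_n\times\bb T_n$ forces $\cf(\kappa)\ge\theta_n>\lambda$, a second application gives one in $V[G]$.
\end{proof}

\end{document}
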